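\documentclass{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\on}{{\tt on}}
\newcommand{\off}{{\tt off}}

\begin{document}
\title{Limits on Learning Intersections of Halfspaces with a Margin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study intersections of $m$ halfspaces that separate data with margin
$\rho$. The Chebyshev method of Klivans and Servedio learns them at cost
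$m^{O(1/\sqrt{\rho})}$. Our question is: Must the exponent of $m$ grow as the
margin shrinks, and if so, how fast? For all $m\geq 1/\rho$, we show that
making these concepts linearly separable takes $m^{\Theta(1/\sqrt{\rho})}$
features, up to a factor of the ambient dimension. Statistical query learning
has the same exponent up to a factor of $\log(1/\rho)$. Assuming that learning
with errors is exponentially hard, a nearly matching bound holds for all
algorithms over a wide range of parameters. Earlier lower bounds were
consistent with a cost of $f(\rho)\,\mathrm{poly}(m)$.
\end{abstract}

\section{Introduction}

Learning an intersection of $m$ halfspaces under an arbitrary distribution is
one of the oldest problems in learning theory. We study it under the assumption
that the examples are unit vectors in $\R^d$ that the intersection classifies
with margin $\rho$ ($cf.$~\cite{AV,KS,GKKN}). In 2004, Klivans and
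Servedio~\cite{KS} showed that such a concept is the sign of a polynomial of
degree $O(\log m/\sqrt{\rho})$. Used with a kernel, as in~\cite{GK}, this gives
a learner of cost $m^{O(1/\sqrt{\rho})}$, up to a polynomial in $d$. Our goal is
to determine whether the exponent $1/\sqrt{\rho}$ belongs to the problem or
only to the method.

We show that it belongs to the problem. For every $m\geq 1/\rho$, any feature
map that makes these concepts linearly separable has dimension
$m^{\Omega(1/\sqrt{\rho})}$, which is optimal up to the constant in the
exponent. Statistical query learners need cost
$m^{\Omega(1/(\sqrt{\rho}\log(1/\rho)))}$. Under a lattice assumption,
unrestricted learners can save only logarithmic factors in the exponent.

Lower bounds for intersections of halfspaces were known for statistical
queries~\cite{KSh1,Tiegel} and under cryptographic
assumptions~\cite{KSh2,DV,Tiegel}. The closest work is that of
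Tiegel~\cite{Tiegel}, whose bounds exclude a cost polynomial in $d$, $m$ and
$1/\rho$ together. In these constructions, the instances get harder only as the
margin shrinks. To our knowledge, a cost of $f(\rho)\,\mathrm{poly}(m,d)$ had
not been excluded, either for feature maps or for statistical queries.

We use two constructions. The first gives the exact exponent for feature maps.
Its building block is a random vector of $\mathrm{poly}(1/\rho)$ correlations
for which $\Theta(\log(1/\rho)/\sqrt{\rho})$ moments fail to reveal whether any
coordinate is positive. We join about $\log m/\log(1/\rho)$ blocks by an error
correcting code, so that hardness multiplies while the margin drops by only a
constant factor. The second construction writes inner products over a finite
field as intersections of halfspaces, and gives the bounds for learners.

The main difficulty in the first construction is that nothing is required of a
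feature map inside the margin. Forster's theorem~\cite{Forster} controls the
map when the point and the concept are independent, whereas on our hard
instances they are correlated. We connect the two cases by scaling all
correlations by a common parameter and extrapolating to zero.

Several ingredients come from earlier work. Razborov and Sherstov~\cite{RS}
combined Forster's theorem with moment matching, and Bouland et
al.~\cite{BCHTV} did so for promise problems. Amplifying one-sided moment
matching over many copies is due to Bun and Thaler~\cite{BT}. Our second
construction adapts the Merlin--Arthur protocol of Aaronson and
Wigderson~\cite{AW}, in the form developed for closest pair problems by
Rubinstein~\cite{Rub} and by Abboud and Ron-Zewi~\cite{AR}. A quadratic lift
like the one used there appears in~\cite{Tiegel}.

\textbf{Notation}: We write $\log$ for the base $2$ logarithm, $\Sd$ for the
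unit sphere of $\R^d$, and $[n]$ for $\{1,\dots,n\}$. Norms without a subscript
are Euclidean. The Chebyshev polynomial of degree $k$ is $T_k$. Recall that
$T_k(\cosh u)=\cosh ku$, and that a polynomial $p$ of degree at most $k$ with
$|p|\leq 1$ on $[-1,1]$ satisfies $|p(y)|\leq T_k(|y|)\leq (2|y|)^k$ for
$|y|\geq 1$.

\section{Preliminaries}
\subsection{The Setup}

An \emph{$m$-polytope} is a tuple $W=(w_1,\dots,w_m)$ of vectors in $\Sd$, with
repetitions allowed. Fix $\rho\in(0,1)$. A point $x\in\Sd$ is \emph{positive}
for $W$ if $\min_i\ip{w_i}{x}\geq\rho$, and \emph{negative} if
$\min_i\ip{w_i}{x}\leq-\rho$. Other points have no label.

\begin{rem}[The margin]\label{r:margin}
This is the margin of the polytope, as in~\cite{GKKN}. The results of~\cite{KS}
are stated under the stronger promise that every example is far from each of
the $m$ hyperplanes. The Chebyshev method does not use that promise, and our
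hard instances do not satisfy it.
\end{rem}

\begin{defn}[Dimension complexity]
$D^*(m,\rho,d)$ is the least $D$ for which there is a map $\Phi:\Sd\to\R^D$ with
the following property. Every $m$-polytope $W$ has a vector $u_W\in\R^D$ such
that $\ip{u_W}{\Phi(x)}>0$ for positive $x$ and $\ip{u_W}{\Phi(x)}<0$ for
negative $x$.
\end{defn}

The map $\Phi$ need not be continuous or computable, and no margin is required
in $\R^D$.

A \emph{learner} has access to labeled examples $(x,y)\in\Sd\times\{-1,1\}$.
For every $m$-polytope and every distribution on its labeled points, it must
output, with probability at least $2/3$, a hypothesis of error at most $1/4$.
The hypothesis may have any form, and the time to evaluate it counts toward the
running time. A \emph{statistical query} learner~\cite{Kearns} sees no examples.
It submits functions $\chi(x,y)\in[-1,1]$ and receives $\E[\chi(x,y)]$ up to an
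adversarial error of at most a given tolerance.

\begin{defn}[Statistical query complexity]
$Q^*(m,\rho,d)$ is the least $Q$ for which some learner uses at most $Q$
statistical queries, each of tolerance $1/Q$.
\end{defn}

Our bound for unrestricted learners, and no other result, relies on the
exponential hardness of learning with errors (LWE)~\cite{Regev}.

\begin{asm}[Exponential LWE]\label{a:lwe}
There are constants $c,C>0$ such that for every large $N$ there are a prime
$q\in[3N+3,N^C]$ and a noise distribution on $\F_q$, with
$P(|e|\geq q/8)\leq 2^{-N}$, for which the following holds. For a uniform secret
$s\in\F_q^N$, no circuit of size $2^{cN}$ has advantage $1/4$ in distinguishing
independent samples $(a,\ip{a}{s}+e)$, with $a$ uniform, from uniform samples.
\end{asm}

\subsection{A Basic Upper Bound from Chebyshev Polynomials}

The following benchmark is essentially that of~\cite{KS,GK}. We include the
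proof to show that it holds for our notion of margin.

\begin{thm}\label{t:ub}
For $m\geq 2$, we have $D^*(m,\rho,d)\leq d\cdot m^{O(1/\sqrt{\rho})}$ and
$Q^*(m,\rho,d)\leq d^{O(1)}m^{O(1/\sqrt{\rho})}$. Further, there is a learner
with running time $d^{O(1)}m^{O(1/\sqrt{\rho})}$.
\end{thm}
\begin{proof}
Let $k=\lceil\log(4\sqrt m)/\sqrt{\rho}\,\rceil$, $g(y)=T_k(1-y)^2$, and
$F_W(x)=2m-\sum_i g(\ip{w_i}{x})$. We have $g\leq1$ on $[0,1]$, and
$g(y)\geq(1+\sqrt\rho)^{2k}/4\geq4m$ for $y\leq-\rho/2$. So $F_W\geq m$ on
positive points and $F_W\leq-2m$ on negative points, even at margin $\rho/2$.

All roots of $T_k(1-y)$ are positive, so its coefficients alternate in sign and
their absolute values sum to $T_k(2)\leq4^k$. Hence $F_W(x)$ is the inner product
of $(x^{\otimes j})_{j=0}^{2k}$ with a vector of norm at most $3m\cdot16^k$. After
normalization, this is a halfspace with margin
$\gamma=(3\cdot16^k\sqrt{2k+1})^{-1}=m^{-O(1/\sqrt\rho)}$, and the kernel
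perceptron gives the running time.

Next, round $x$ and each $w_i$ to a $\rho/4$-net of $\Sd$. This keeps margin
$\rho/2$ and leaves at most $2(9/\rho)^{md}$ points and polytopes. A
Johnson--Lindenstrauss projection to $D=O(\gamma^{-2}md\log(9/\rho))$ dimensions
keeps margin $\Omega(\gamma)$, which bounds $D^*$. Finally, the perceptron learns
halfspaces of margin $\gamma$ in $\R^D$ with $\mathrm{poly}(D/\gamma)$ statistical
queries of tolerance $1/\mathrm{poly}(D/\gamma)$~\cite{BFKV}, which bounds $Q^*$.
\end{proof}

\section{Main Result: Characterization of $D^*$ and $Q^*$}

We state the unconditional bounds first.

\begin{thm}\label{t:main}
There are absolute constants $c_0,c_1,\rho_0>0$ such that the following hold
for all $\rho\leq\rho_0$, $m\geq1/\rho$, and $d\geq c_1\rho^{-5/2}\log m$.
\begin{enumerate}
\item For feature maps,
\[
d\cdot m^{c_1/\sqrt\rho}\ \geq\ D^*(m,\rho,d)\ \geq\ m^{c_0/\sqrt\rho}.
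\]
\item For statistical queries,
\[
d^{c_1} m^{c_1/\sqrt\rho}\ \geq\ Q^*(m,\rho,d)\ \geq\
m^{c_0/(\sqrt\rho\,\log(1/\rho))}.
\]
The lower bound holds for one fixed distribution of points that is known to the
learner.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:lwe}
Under Assumption~\ref{a:lwe}, there are constants $c_2,\rho_1>0$ such that the
following holds, with $\Lambda=\log\log m+\log(1/\rho)$. If
$\log m\geq\Lambda^4$ and $\rho\leq\min\{\rho_1,\Lambda^{-3}\}$, then in some
dimension $d=O(\rho^{-1}\log m)$ every learner needs time
\[
m^{c_2/(\sqrt\rho\,\Lambda^4)}.
\]
\end{thm}

The upper bounds are those of Theorem~\ref{t:ub}. We build the hard instances in
Sections~\ref{s:dim} and~\ref{s:ip}, and derive the lower bounds from them in
Section~\ref{s:lb}. Three consequences are worth recording first.

\begin{rem}[The exponent must depend on the margin]
Fix a small $\rho$ and let $m$ grow. The hard instances have $d=O_\rho(\log m)$.
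Hence neither $D^*$ nor $Q^*$ is bounded by $f(\rho)\,\mathrm{poly}(m,d)$, for any
function $f$.
\end{rem}

\begin{rem}[Optimality of the polynomial kernel]
The lower bound on $D^*$ uses only $\exp(\mathrm{poly}(\rho^{-1}\log m))$ points
and polytopes. By random projection, a kernel that separates all $m$-polytopes
with margin $\gamma$ must therefore have $\gamma\leq m^{-\Omega(1/\sqrt\rho)}$.
The kernel in Theorem~\ref{t:ub} attains this.
\end{rem}

\begin{rem}[Multi-vector retrieval]
View $-W$ as a document with $m$ vectors and $x$ as a query, with score
$\max_i\ip{-w_i}{x}$. Approximating this score to within $\rho$ by one inner
product is possible in dimension roughly $m^{O(1/\rho^2)}$~\cite{MUVERA}. For
every fixed $\delta>0$ and large $m$, it needs dimension
$m^{\Omega(1/\rho^{2-\delta})}$~\cite{JLMW}. Theorem~\ref{t:main} shows that
deciding the sign of the score, with a gap of $\rho$, has the much smaller
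exponent $\Theta(1/\sqrt\rho)$.
\end{rem}

\section{Our Construction for Feature Maps}\label{s:dim}

\subsection{A block that hides a positive coordinate}

A \emph{test} on $\R^M$ is a function $p(t)=\prod_{r=1}^{j}\ip{t}{v_r}$, where
$j\geq0$ and $v_1,\dots,v_j\in\{-1,1\}^M$. Note that $|p(t)|\leq\norm{t}_1^j$.

\begin{lem}\label{l:block}
For every sufficiently large integer $K$, there are an integer
$M\in[K,2K^{5/4}]$, a number $\tau\geq(\ln K/(16K))^2$, and finitely supported
distributions $\nu_\on,\nu_\off$ on $\{t\in\R^M:\norm{t}_1\leq1/2\}$ such that
\begin{enumerate}
\item $\max_i t(i)=\tau$ under $\nu_\on$, and $\max_i t(i)\leq0$ under $\nu_\off$;
\item $|\E_{\nu_\on}[p]-\E_{\nu_\off}[p]|\leq2^{-K/10}$ for every test $p$.
\end{enumerate}
\end{lem}

The factor $\ln^2K$ in $\tau$ is what makes our final exponent exact. It pays
for the $\log M$ bits needed to name a coordinate.

\begin{proof}
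We first match moments in one dimension, then take independent copies, and
finally condition on the required support.

\paragraph{One coordinate.}
Let $u=\ln K/(8K)$, $y_*=\cosh u$, and $y_j=\cos(j\pi/2K)$ for $0\leq j\leq2K$.
Set
\[
\tau=\frac{y_*-1}{2}=\sinh^2\frac u2,\qquad
t_j=\frac{y_j-1}{2}=-\sin^2\frac{j\pi}{4K}.
\]
Then $u^2/4\leq\tau\leq u^2$ and $(j/2K)^2\leq|t_j|\leq1$. Let $L_j$ be the
Lagrange weights for extrapolating from the nodes $y_j$ to $y_*$. Thus
$f(\tau)=\sum_jL_jf(t_j)$ for every polynomial $f$ of degree at most $2K$.

The nodes are the roots of the polynomial $\Pi$ of degree $2K+1$ given by
$\Pi(\cos\vartheta)=-\sin\vartheta\,\sin2K\vartheta$. We have
$\Pi(y_*)=\sinh u\,\sinh2Ku\leq2uK^{1/4}$. Also, $(-1)^j\Pi'(y_j)$ equals $2K$ at
interior nodes and $4K$ at the two ends. Since
$L_j=\Pi(y_*)/(\Pi'(y_j)(y_*-y_j))$, the sign of $L_j$ is $(-1)^j=T_{2K}(y_j)$.
Using $y_*-y_j\geq2|t_j|$, we get
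\begin{equation}\label{e:L}
\sum_j|L_j|=T_{2K}(y_*)\leq K^{1/4},\qquad
|L_j|\,|t_j|\leq\frac{uK^{1/4}}{2K}.
\end{equation}

To suppress the nodes far from $0$, put
$\omega_j=L_j\,(1+t_j)^K/(1+\tau)^K$. Then $|\omega_j|\leq|L_j|e^{-K|t_j|}$, and
$f(\tau)=\sum_j\omega_jf(t_j)$ whenever $\deg f\leq K$. By~\eqref{e:L} and the
inequality $e^x-1\leq xe^x$,
\begin{equation}\label{e:mgf}
\sum_j|\omega_j|\big(e^{K|t_j|/2}-1\big)
\leq\frac{uK^{1/4}}{4}\sum_{j\geq0}e^{-j^2/(8K)}
\leq uK^{3/4}=o(1).
\end{equation}
Let $Z=\sum_{\omega_j>0}\omega_j$. Since $\sum_j\omega_j=1$, we have
$1\leq Z\leq K^{1/4}$, and
\[
\lambda_\off=\frac1Z\sum_{\omega_j>0}\omega_j\delta_{t_j},\qquad
\lambda_\on=\frac1Z\Big(\delta_\tau+\sum_{\omega_j<0}|\omega_j|\delta_{t_j}\Big)
\]
are probability distributions with the same first $K$ moments.

\paragraph{Independent copies.}
Let $M=\lceil KZ\rceil$, and draw $t$ from $\lambda_\on^{\otimes M}$ or
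$\lambda_\off^{\otimes M}$. A test of degree at most $K$ has the same mean in both
cases. By~\eqref{e:mgf} and $K\tau=o(1)$, in both cases
\[
\E\big[e^{K\norm{t}_1/2}\big]\leq(1+o(1)/Z)^M=e^{o(K)}.
\]
Under $\lambda_\on^{\otimes M}$, the probability that no coordinate equals $\tau$
is $(1-1/Z)^M\leq e^{-K}$.

\paragraph{Conditioning.}
Let $B$ be the event that $\norm{t}_1>1/2$ or, in the $\on$ case, that no
coordinate equals $\tau$. Define $\nu_\on$ and $\nu_\off$ by conditioning on
$B^c$. This gives the first property.

Consider a test $p$ of degree $j\leq K/8$. Since $|p(t)|\leq e^{K\norm{t}_1/8}$
everywhere and $|p(t)|\leq 1$ when $\norm{t}_1\leq1/2$,
\[
\E[|p|\,\mathbf 1_B]\leq e^{-3K/16}\,\E\big[e^{K\norm{t}_1/2}\big]+e^{-K}
\leq2e^{-K/8}.
\]
The case $j=0$ gives the same bound for $P(B)$. So conditioning changes the mean
of $p$ by at most $4e^{-K/8}$, and the two conditional means differ by at most
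$8e^{-K/8}$. If $j>K/8$, then $|p|\leq2^{-K/8}$ on both supports. In either case,
the difference is at most $2^{-K/10}$ for large $K$.
\end{proof}

\subsection{Combining the blocks}

We switch blocks on and off according to a codeword. The code comes from the
usual Gilbert--Varshamov argument. Call $\ell$ \emph{admissible} if $\ell=1$, or
if $\ell$ is even and at least $40$.

\begin{lem}\label{l:code}
For admissible $\ell$, there are nonempty sets $C_0,C_1\subseteq\F_2^\ell$ at
Hamming distance at least $\ell/10$ from each other such that, for every $g$ of
weight less than $\ell/10$, the function $(-1)^{g\cdot c}$ has the same average
over $c\in C_0$ as over $c\in C_1$.
\end{lem}
\begin{proof}
For $\ell=1$, take $C_y=\{y\}$. Otherwise, draw $g_0,g_1,\dots,g_{\ell/2}$
uniformly from $\F_2^\ell$, and let $G$ be the span of $g_1,\dots,g_{\ell/2}$.
Call a vector light if its weight is less than $\ell/10$. There are at most
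$2^{0.47\ell}$ light vectors. By a union bound, with probability at least
$1-2\cdot2^{-0.03\ell}>0$, the space $G^\perp$ contains no nonzero light vector
and $g_0+G$ contains no light vector. Fix such a choice and set
$C_y=\{c\in G^\perp:g_0\cdot c=y\}$. Both sets are nonempty since $g_0\notin G$.
The two averages differ only if $g\in g_0+G$.
\end{proof}

\paragraph{Points and polytopes.}
Fix a large $K$, the objects of Lemma~\ref{l:block}, and an admissible $\ell$.
Set
\[
\theta_0=1/400,\qquad \bar\tau=\theta_0\tau,\qquad
n=\lceil5000K/\bar\tau^2\rceil,\qquad \zeta=2^{-K\ell/200}.
\]
There is one block for each $(b,e)\in[\ell]\times\F_2$, and each block has $n$
coordinates. Let $\mathcal I=[\ell]\times\F_2\times[n]$ index all coordinates.
For $z\in\{-1,1\}^{\mathcal I}$, define the unit vector
\[
x_z=\frac1{\sqrt2}\Big(\frac{z}{\sqrt{2\ell n}},\,1\Big)\in\R^{2\ell n+1}.
\]
A polytope is specified by a table $V$ with one row $V_{b,e,j}\in\{-1,1\}^M$ for
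each coordinate. For $c'\in C_1$ and $i\in[M]^\ell$, let
\[
H_{c',i}(z,V)=\frac1{\ell n}\sum_{b\in[\ell]}\sum_{j\in[n]}
z_{b,c'_b,j}\,V_{b,c'_b,j}(i_b).
\]
This is the inner product of $z/\sqrt{2\ell n}$ with a vector of norm $\sqrt2$.
So there is a unit vector $w_{c',i}$, depending on $V$, such that for all $z$,
\begin{equation}\label{e:w}
\ip{w_{c',i}}{x_z}=\kappa\,\big(0.94\,\bar\tau-H_{c',i}(z,V)\big),\qquad
\kappa=\big(4+2(0.94\,\bar\tau)^2\big)^{-1/2}\geq\tfrac13.
\end{equation}
Let $W_V$ be the polytope formed by these vectors. It has at most $(2M)^\ell$
halfspaces.

\paragraph{Distributions.}
For $y\in\F_2$, let $\nu_y$ be the following distribution of $t=(t_{b,e})$. Draw
$c$ uniformly from $C_y$. Then draw the blocks independently, with
$t_{b,e}\sim\nu_\on$ if $e=c_b$ and $t_{b,e}\sim\nu_\off$ otherwise.

For $\theta\in[0,\theta_0]$, let $P_{y,\theta}$ be the following distribution of
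$(z,V)$. Draw $t\sim\nu_y$ and an independent uniform table $V$. Given these,
draw independent signs $z_{b,e,j}$ with means $\theta\ip{t_{b,e}}{V_{b,e,j}}$.
Under $P_{y,0}$, the string $z$ and the table $V$ are uniform and independent.

\begin{lem}\label{l:labels}
Let $\rho\leq\bar\tau/150$. Each of the following holds with probability at
least $1-\zeta/2$.
\begin{enumerate}
\item Under $P_{0,\theta}$ with $\theta\in[0,\theta_0]$, the point $x_z$ is
positive for $W_V$.
\item Under $P_{1,\theta}$ with $\theta\in[0.98\,\theta_0,\theta_0]$, the point
$x_z$ is negative for $W_V$.
\end{enumerate}
\end{lem}
\begin{proof}
Condition on $c$ and $t$, but not on $V$. Then $H_{c',i}$ is an average of
$\ell n$ independent signs, and its mean is
$(\theta/\ell)\sum_bt_{b,c'_b}(i_b)$. By Hoeffding's inequality, every $H_{c',i}$
is within $0.02\,\bar\tau$ of its mean, except with probability
\[
2(2M)^\ell e^{-\ell n\bar\tau^2/5000}\leq2(2Me^{-K})^\ell\leq\zeta/2.
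\]
If $c\in C_0$, then each $c'\in C_1$ selects at least $\ell/10$ blocks that are
off. All means are then at most $0.9\,\bar\tau$. If $c\in C_1$, take $c'=c$ and
choose $i_b$ with $t_{b,c_b}(i_b)=\tau$. That mean is
$\theta\tau\geq0.98\,\bar\tau$. Both claims now follow from~\eqref{e:w}.
\end{proof}

The two distributions thus carry opposite labels. The next lemma shows that an
inner product of unit vectors has almost the same mean under both, and that
this mean varies very smoothly with $\theta$.

\begin{lem}\label{l:bilinear}
Let $(a_z)$ and $(b_V)$ be arbitrary unit vectors in a Euclidean space, and let
$h_y(\theta)=\E_{P_{y,\theta}}[\ip{a_z}{b_V}]$. Then $h_y$ is a polynomial in
which the coefficient of $\theta^j$ has absolute value at most $2^{-j}$.
Moreover, $|h_0-h_1|\leq\zeta/2$ on $[0,\theta_0]$.
\end{lem}
\begin{proof}
For $S\subseteq\mathcal I$, let $\hat a(S)=\E[a_z\prod_{r\in S}z_r]$ with $z$
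uniform. By Parseval's identity, $\sum_S\norm{\hat a(S)}^2=1$. Given $t$ and $V$,
the density of $z$ with respect to the uniform distribution is
$\prod_{(b,e,j)}(1+\theta z_{b,e,j}\ip{t_{b,e}}{V_{b,e,j}})$. Expanding it gives
\[
h_y(\theta)=\E_V\Big[\Big\langle\sum_S\theta^{|S|}\mu_{y,S}(V)\,\hat a(S),\,
b_V\Big\rangle\Big],\qquad
\mu_{y,S}(V)=\E_{\nu_y}\Big[\prod_{(b,e,j)\in S}\ip{t_{b,e}}{V_{b,e,j}}\Big].
\]
Suppose each $f_S(V)$ is odd in every row indexed by $S$ and does not depend on
the other rows. Such functions are orthogonal for distinct $S$, so the
Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
\Big|\E_V\Big[\Big\langle\sum_Sf_S(V)\,\hat a(S),\,b_V\Big\rangle\Big]\Big|
\leq\Big(\sum_S\norm{\hat a(S)}^2\,\E[f_S^2]\Big)^{1/2}
\leq\max_{S,V}|f_S(V)|.
\end{equation}
Take $f_S=\mu_{y,S}$ for $|S|=j$ and $f_S=0$ otherwise. Since
$|\mu_{y,S}|\leq2^{-|S|}$, the bound on the coefficients follows.

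For the second claim, fix $S$ and $V$. Given $c$, the blocks are independent, so
$\mu_{y,S}(V)$ is the average over $c\in C_y$ of a product $\prod_bF_b(c_b)$. Here
\[
F_b(0)=\E_{\nu_\on}[p]\,\E_{\nu_\off}[p'],\qquad
F_b(1)=\E_{\nu_\off}[p]\,\E_{\nu_\on}[p'],
\]
where $p$ and $p'$ are the tests that $S$ and $V$ define on the blocks $(b,0)$ and
$(b,1)$. By Lemma~\ref{l:block}, we can write $F_b(e)=\alpha_b+(-1)^e\beta_b$ with
$|\alpha_b|\leq1$ and $|\beta_b|\leq2^{-K/10}$. Expand the product over $b$. By
Lemma~\ref{l:code}, terms with fewer than $\ell/10$ factors $\beta_b$ have equal
averages over $C_0$ and $C_1$. Therefore
\[
|\mu_{0,S}(V)-\mu_{1,S}(V)|\leq2^{\ell+1}\,2^{-K\ell/100}\leq\zeta/2.
\]
Apply~\eqref{e:cs} with $f_S=\theta^{|S|}(\mu_{0,S}-\mu_{1,S})$ to finish.
\end{proof}

\section{Our Construction for Learning Algorithms}\label{s:ip}

In the previous section, the distribution of points depends on the polytope, and
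a learner could exploit this. We now give instances that use one set of points
for all polytopes.

Let $\F$ be a finite field of prime order or of characteristic $2$, and let
$\lambda=\lceil\log|\F|\rceil$. Fix $e_1,\dots,e_\lambda\in\F$ and, for each field
element, a way of writing it as a $0/1$ combination of them. We call the
coefficients its bits.

\begin{defn}[Multiplication code]
A $(k,\ell)$ multiplication code is a linear map $E:\F^k\to\F^\ell$ such that the
first $k$ coordinates of $E(a)$ equal $a$, and every nonzero vector in the span
of the coordinatewise products $E(a)E(a')$ has weight at least $\ell/3$.
\end{defn}

We need three examples.
\begin{enumerate}
\item Over $\F_2$, the identity is a $(1,1)$ multiplication code.
\item Over $\F_q$ with $q\geq3k$, evaluating polynomials of degree less than $k$
at $3k$ points gives a $(k,3k)$ multiplication code.
\item Over $\F_{64}$, there is a $(k,6k)$ multiplication code for every $k=8^i$
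with $i\geq1$. Indeed, Garcia and Stichtenoth~\cite{GS} give a function field over
$\F_{64}$ of genus at most $k$ with at least $7k$ rational places. Fix one such
place $P$. By the Riemann--Roch theorem, $\mathcal L(2kP)$ has a $k$-dimensional
subspace, which we evaluate at $6k$ other rational places. Evaluation is injective,
and we can order the places so that the first $k$ form an information set. Products
lie in $\mathcal L(4kP)$, whose nonzero members have at most $4k$ zeros.
\end{enumerate}

\begin{thm}\label{t:embed}
Suppose there is a $(k,\ell)$ multiplication code over $\F$. Let $n\geq1$,
$R=\lambda^2\ell$, and $d=R(n+1)^2+3$. There is a map $\phi:\F^{nk}\to\Sd$ with the
following property. For all $s\in\F^{nk}$ and $A\subseteq\F$, there is a polytope
with at most $(n+1)^R$ halfspaces for which, at margin $1/(48\lambda^2n^2)$, the
point $\phi(a)$ is positive if $\ip as\in A$ and negative otherwise.
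\end{thm}
\begin{proof}
Split $a$ into $a_1,\dots,a_n\in\F^k$, and split $s$ likewise. Let
$z_{b,\alpha}(a)\in\{0,1\}^n$ list the $\alpha$th bits of
$E(a_1)_b,\dots,E(a_n)_b$. For each of the $R$ triples $r=(b,\alpha,\beta)$, define
the integer
\[
\sigma_r(a)=\ip{z_{b,\alpha}(a)}{z_{b,\beta}(s)}\in\{0,\dots,n\}.
\]
Let $h(a)=\sum_iE(a_i)E(s_i)\in\F^\ell$. Its $b$th coordinate is
$\sum_{\alpha,\beta}\sigma_{b,\alpha,\beta}(a)e_\alpha e_\beta$, and its first $k$
coordinates sum to $\ip as$. If $\ip as\neq\ip{a'}s$, then $h(a)-h(a')$ is nonzero
and so has weight at least $\ell/3$. Thus
\begin{equation}\label{e:far}
\ip as\neq\ip{a'}s\quad\Longrightarrow\quad
\norm{\sigma(a)-\sigma(a')}^2\geq\ell/3.
\end{equation}

Next we write squared distances as inner products. For $\xi\in\{0,\dots,n\}^R$, let
\[
u_r=\big(z_{b,\alpha}(a)/\sqrt n,\ 1\big),\qquad
v_r=\big(z_{b,\beta}(s)/\sqrt n,\ -\xi_r/n\big).
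\]
Both have squared norm at most $2$, and $\ip{u_r}{v_r}=(\sigma_r(a)-\xi_r)/n$. The
vectors $U_a=(u_r\otimes u_r)_r/(2\sqrt R)$ and $Y_\xi=(v_r\otimes v_r)_r/(2\sqrt R)$
therefore have norm at most $1$ and satisfy
\[
\ip{U_a}{Y_\xi}=\frac{\norm{\sigma(a)-\xi}^2}{4Rn^2}.
\]
With $\Delta=1/(24\lambda^2n^2)$, define the unit vectors
\[
\phi(a)=\tfrac1{\sqrt2}\Big(U_a,\ \sqrt{1-\norm{U_a}^2},\ 0,\ 1\Big),\qquad
w_\xi=\tfrac1{\sqrt2}\Big(Y_\xi,\ 0,\ \sqrt{2-\norm{Y_\xi}^2-\Delta^2},\ -\Delta\Big).
\]
The map $\phi$ does not depend on $s$, and
$\ip{w_\xi}{\phi(a)}=(\ip{U_a}{Y_\xi}-\Delta)/2$.

Form the polytope from all $w_\xi$ such that $\xi=\sigma(a')$ for some $a'$ with
$\ip{a'}s\notin A$. (If there is no such $a'$, use the last standard basis vector
alone.) If $\ip as\notin A$, then $\xi=\sigma(a)$ gives inner product $-\Delta/2$.
If $\ip as\in A$, then~\eqref{e:far} gives $\ip{U_a}{Y_\xi}\geq2\Delta$ for every
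chosen $\xi$, so all inner products are at least $\Delta/2$.
\end{proof}

\section{Proof of lower bounds in Theorems~\ref{t:main} and~\ref{t:lwe}}\label{s:lb}

We may pad vectors with zeros and repeat halfspaces. It is therefore enough to use
dimension at most $d$, at most $m$ halfspaces, and margin at least $\rho$. We need
the following result.

\begin{thm}[Forster~\cite{Forster}]\label{t:forster}
Let $\phi_1,\dots,\phi_N\in\R^D$, where $N\geq D$ and every $D$ of the vectors are
linearly independent. There is an invertible matrix $A$ such that the unit vectors
$a_i=A\phi_i/\norm{A\phi_i}$ satisfy $\frac1N\sum_ia_ia_i^\top=I/D$.
\end{thm}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:main}]
~

\paragraph{Feature maps.}
Let $K$ be the largest integer with $(\ln K/(16K))^2\geq60000\rho$. Then
$K=\Theta(\log(1/\rho)/\sqrt\rho)$ and $\rho\leq\bar\tau/150$. For small $\rho_0$,
we have $2M\leq4K^{5/4}\leq1/\rho\leq m$. Let $\ell$ be the largest admissible
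integer with $(2M)^\ell\leq m$. It is within a factor $40$ of $\log m/\log(2M)$, and
$\log(2M)=\Theta(\log(1/\rho))$. Hence
\[
K\ell=\Theta(\log m/\sqrt\rho).
\]
The construction of Section~\ref{s:dim} has at most $m$ halfspaces and lives in
dimension $2\ell n+1=O(K\ell/\rho^2)=O(\rho^{-5/2}\log m)$.

Suppose $\Phi$ and $(u_W)$ represent all $m$-polytopes in dimension $D$. We may take
each $u_W$ to be nonzero. If $D>2^{2\ell n}$, we are done since $n\geq K$. Otherwise,
perturb the vectors $\Phi(x_z)$ into general position. This keeps the finitely many
strict inequalities that involve the polytopes $W_V$. Apply Theorem~\ref{t:forster},
and let $a_z$ and $b_V$ be the normalizations of $A\Phi(x_z)$ and $A^{-\top}u_{W_V}$.
The function $\psi(z,V)=\ip{a_z}{b_V}$ is bounded by $1$ and has the correct sign
whenever $x_z$ is labeled by $W_V$. For uniform and independent $z$ and $V$,
\[
\E[|\psi|]\geq\E[\psi^2]=1/D.
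\]

Let $h_0$ and $h_1$ be as in Lemma~\ref{l:bilinear}. At $\theta=0$,
Lemma~\ref{l:labels} shows that $\psi>0$ with probability at least $1-\zeta/2$.
Therefore
\begin{equation}\label{e:zero}
h_0(0)\geq1/D-\zeta.
\end{equation}
On the interval $[0.98\,\theta_0,\theta_0]$, the same lemma gives $h_0\geq-\zeta/2$
and $h_1\leq\zeta/2$. Since $|h_0-h_1|\leq\zeta/2$, we get $|h_0|\leq\zeta$ there.

It remains to extrapolate from this interval to $0$. Let
$J=\lfloor\log_{800}(1/\zeta)\rfloor$, and let $\tilde h$ consist of the terms of
$h_0$ of degree at most $J$. On $[0,\theta_0]$, the omitted terms contribute at most
$\sum_{j>J}800^{-j}\leq800^{-J}$. So $|\tilde h|\leq2\cdot800^{-J}$ on
$[0.98\,\theta_0,\theta_0]$. The increasing affine map from this interval onto
$[-1,1]$ sends $0$ to $-99$. Consequently,
\[
|h_0(0)|=|\tilde h(0)|\leq200^J\cdot2\cdot800^{-J}=2\cdot4^{-J}\leq8\zeta^{1/5}.
\]
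Together with~\eqref{e:zero}, this gives
\[
D\geq\tfrac19\,\zeta^{-1/5}=\tfrac19\,2^{K\ell/1000}=m^{\Omega(1/\sqrt\rho)}.
\]

\paragraph{Statistical queries.}
Let $n=\lfloor1/(42\sqrt\rho)\rfloor$. If $m\geq(n+1)^{1728}$, use the code over
$\F_{64}$ with the largest $k=8^i$ such that $(n+1)^{216k}\leq m$. Otherwise, use the
$(1,1)$ code over $\F_2$. In both cases, Theorem~\ref{t:embed} gives at most $m$
halfspaces, margin at least $\rho$, and dimension $O(\rho^{-1}\log m)$. Moreover,
\[
\log|\F|^{nk}=\Omega\Big(\frac{n\log m}{\log(n+1)}\Big)
=\Omega\Big(\frac{\log m}{\sqrt\rho\,\log(1/\rho)}\Big).
\]

Let $A$ be the kernel of the trace from $\F$ to $\F_2$, and draw the point $\phi(a)$
with $a$ uniform. The label is $(-1)^{\mathrm{Tr}\ip as}$. As $s$ varies, these are
$|\F|^{nk}$ orthonormal functions of $a$, and we can argue as in~\cite{Kearns}.

Write a query as $\chi_0(x)+y\chi_1(x)$, and answer $\E[\chi_0]$ whenever this is
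within the tolerance $1/Q$. By Bessel's inequality, this answer is allowed for all
but $Q^2$ values of $s$. For fixed coins of the learner, all but $Q^3$ values of $s$
therefore lead to the same hypothesis. That hypothesis has error at most $1/4$ for at
most four values of $s$, again by Bessel's inequality. Averaging over the coins gives
$Q^3+4\geq\frac23|\F|^{nk}$, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lwe}]
With $C$ from Assumption~\ref{a:lwe}, set
\[
\bar\lambda=\lceil C\Lambda\rceil,\qquad
n=\Big\lfloor\frac1{10\bar\lambda\sqrt\rho}\Big\rfloor,\qquad
k=\Big\lfloor\frac{\log m}{3\bar\lambda^2\Lambda}\Big\rfloor,\qquad N=nk-1.
\]
The hypotheses make $n$ and $k$ large when $\rho_1$ is small. They also give
$N=\Omega(\log m/(\sqrt\rho\,\Lambda^4))$ and $\rho^{-1}\log m\leq N^{O(1)}$. Let $q$
be the modulus for dimension $N$. Since $N\leq2^\Lambda$, we have
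$\lceil\log q\rceil\leq\bar\lambda$. Also $q\geq3k$ and $\log(n+1)\leq\Lambda$.

Apply Theorem~\ref{t:embed} to the $(k,3k)$ code over $\F_q$. It gives at most $m$
halfspaces, dimension $O(\rho^{-1}\log m)$, and margin at least $2\rho$. The spare
factor of $2$ allows us to replace $\phi(a)$ by a nearby rational unit vector, computed
in time $N^{O(1)}$.

As in~\cite{KSh2,Tiegel}, we use encryptions of random labels as examples. Given a
sample $(a,b)$, draw a uniform $y\in\{-1,1\}$. Let $b'=b$ if $y=1$ and
$b'=b+\lfloor q/2\rfloor$ if $y=-1$, and output $(\phi(a,b'),y)$. Suppose the sample
has secret $s$ and noise $|e|<q/8$. Then $y$ is the label given by the polytope for
the vector $(-s,1)$ and the set $A=\{e:|e|<q/8\}$. If the sample is uniform, $y$ is
independent of the point.

Consider a learner with running time $\mathsf T\leq2^{N/2}$. Run it on these examples
with time limit $\mathsf T$, and accept if its hypothesis has error less than $3/8$ on
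a large constant number of fresh examples. In the LWE case, all noise values are small
with probability $1-o(1)$, so we accept with probability at least $1/2$. In the uniform
case, we accept with probability at most $1/4$. This test is a circuit of size
$(\mathsf TN)^{O(1)}$. Assumption~\ref{a:lwe} gives $\mathsf T\geq2^{\Omega(N)}$, as
required.
\end{proof}

\section{Comments on the remaining factor and stronger margins}

For statistical queries, we have not closed the factor of $\log(1/\rho)$ in the
exponent. It arises because each halfspace in Theorem~\ref{t:embed} names integers in
$\{0,\dots,n\}$, although in characteristic $2$ only their parities matter. The
construction of Section~\ref{s:dim} has no such loss, but its unlabeled points carry
information about the polytope. Part 1 of Theorem~\ref{t:main} shows that a learner
cannot gain this factor merely by choosing a better feature map in advance.

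Under the stronger promise in Remark~\ref{r:margin}, a negative point must be far from
every hyperplane, and not only from one that rejects it. We do not know whether the
exponent of $m$ is smaller in that model.

\end{document}
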